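# Restart and double: a short proof of the functional central limit theorem for augmented GARCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Hörmann's functional central limit theorem for augmented GARCH(1,1) sequences directly from Donsker's theorem. Restarting the volatility recursion every $L$ steps produces i.i.d. blocks, and doubling $L$ changes the partial sum process by $O(L^{-1/2})$. Summing this geometric series replaces the invariance principle for dependent sequences that earlier proofs quote. The proof also removes a moment restriction in the exponential model. As a complement, we give a short proof of Hörmann's rate of convergence.

## 1. Statements and earlier work

Let $(\varepsilon_k)_{k\in\mathbb Z}$ be i.i.d. real random variables. Put $c_k=c(\varepsilon_k)$ and $g_k=g(\varepsilon_k)$, where $c$ and $g$ are measurable. As in [H], assume that

$$X_k=\sum_{i\ge1}g_{k-i}\prod_{1\le j<i}c_{k-j}\tag{1}$$

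converges almost surely. Then $(X_k)$ is stationary and $X_{k+1}=c_kX_k+g_k$. Duan's augmented GARCH process [D] is $y_k=\sigma_k\varepsilon_k$, where $\sigma_k\ge0$ is given by one of two models.

* **(P) Polynomial model.** $\sigma_k^{2\delta}=X_k$ for some $\delta>0$, and $c_0,g_0\ge0$ a.s.
* **(E) Exponential model.** $\log\sigma_k^2=X_k$, with $|c_0|\le\kappa$ a.s. for some $\kappa\in(0,1)$, and $\mathbb Ee^{\mu|g_0|}<\infty$ for some $\mu>0$.

Fix $\nu>0$ and let $f(x)=|x|^\nu$ or $f(x)=\operatorname{sign}(x)|x|^\nu$. Let $(\eta_k)$ be either the sequence $(f(y_k))$ or the sequence $(f(\sigma_k))$, and put $\xi_k=\eta_k-\mathbb E\eta_k$.

**Theorem A.** *Assume (P) or (E), and $\mathbb E\eta_0^2<\infty$. Then the series*

$$\tau^2=\operatorname{Var}\eta_0+2\sum_{k\ge1}\operatorname{Cov}(\eta_0,\eta_k)$$

*converges absolutely, and*

$$S_n(t)=n^{-1/2}\sum_{1\le k\le nt}\xi_k\ \Longrightarrow\ \tau W(t)\quad\text{in }D[0,1],$$

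*where $W$ is a standard Brownian motion and $\tau\ge 0$.*

This is the main theorem of Hörmann [H, Theorems 4 and 5], except that [H] also requires $\mu>\nu$ in model (E).

**Theorem B.** *Assume in addition that $\mathbb E|\eta_0|^3<\infty$ and $\tau>0$. Put $T_n=\xi_1+\dots+\xi_n$ and $B_n^2=\operatorname{Var}T_n$. Then $B_n^2/n\to\tau^2$, and there is a constant $C$ such that*

$$\sup_x|\mathbb P(T_n<xB_n)-\Phi(x)|\le C\frac{(\log n)^2}{\sqrt n}\qquad(n\ge2).$$

This is [H, Theorems 6 and 7], except that [H] also requires $\mu>3\nu/2$ in model (E).

### Earlier proofs

Hörmann's proof of Theorem A has three layers:

1. moment criteria for (1), taken from Aue, Berkes and Horváth [ABH];
2. an $L^2$ bound on the error of truncating (1), proved separately for $\nu\le\delta$, for $\nu>\delta$ and for model (E);
3. Billingsley's invariance principle for functions of mixing sequences [B, Theorem 21.1], which supplies both tightness and the Gaussian limit.

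The extensions to higher-order models [BHH, L, BK] also verify a dependence condition and then quote a general invariance principle.

The shortest earlier route that I know replaces the third layer by martingale approximation (Gordin [G], Wu [W]). It still needs a dependence estimate. It then needs a martingale decomposition, ergodicity, and the martingale invariance principle [B, Theorem 23.1].

Taberner-Ortiz and Denker [TD] recently gave a short proof, by association, of the ordinary central limit theorem for the squares. It requires a monotone recursion, takes summability of the covariances as an input, and quotes the limit theorem for associated sequences.

For Theorem B, [H] quotes Tikhomirov's Berry–Esseen theorem for $m$-dependent sequences [T]. Jirak [J1, J2] obtains the optimal rate $n^{-1/2}$ under general dependence conditions, by much longer arguments.

### What is new

* **No limit theorem for dependent variables is used.** The third layer is replaced by the doubling inequality (5), which takes one paragraph to prove. There is no mixing theory, martingale approximation, ergodic theorem or tightness criterion.
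* **The first two layers shrink.** In model (P), one line replaces the moment criterion, and the single inequality (3) covers all exponents.
* **The hypotheses are weaker than in [H].** In model (E), any $\mu>0$ suffices for both theorems.
* **Theorem B is derived from Esseen's smoothing inequality**, without Tikhomirov's theorem.

I do not recover Jirak's sharper rate, and I do not treat the separate empirical process results of [H].

Three ideas are borrowed. Truncating (1) comes from [BH, H]. Splitting an almost additive quantity dyadically is a known way to prove ordinary central limit theorems; see Le Gall [LG] and Mathieu and Sisto [MS, §4.2], and see [PU, J2] for other dyadic arguments for stationary sequences. Here it is applied to whole paths of the restarted recursion. Section 3 uses Heinrich's idea [He] of factorizing a characteristic function into successive ratios.

## 2. Proof of Theorem A

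Write $\|\cdot\|$ for the $L^2$ norm. For a process $Z$ on $[0,1]$, put $\|Z\|_*=\|\sup_t|Z(t)|\,\|$. We use two textbook facts about **i.i.d.** centered variables $V_j\in L^2$:

* *Donsker's theorem:* $n^{-1/2}\sum_{1\le j\le nt}V_j\Rightarrow\|V_1\|\,W(t)$ in $D[0,1]$.
* *The Kolmogorov–Doob inequality:* $\big\|\max_{j\le N}|V_1+\dots+V_j|\big\|\le2\sqrt N\,\|V_1\|$.

In every case $\eta_k=u_k\varphi(X_k)$, where $u_k=f(\varepsilon_k)$ or $u_k=1$, and

$$\varphi(x)=x^r,\ \ r=\frac{\nu}{2\delta}\quad\text{in (P)},\qquad\qquad \varphi(x)=e^{rx},\ \ r=\frac\nu2\quad\text{in (E)}.$$

If $\eta_0=0$ a.s., there is nothing to prove. Otherwise, independence gives $\|\eta_0\|=\|u_0\|\,\|\varphi(X_0)\|$, so both factors are positive and finite.

### Step 1. One restart has finite total cost

Let $X_{k,m}$ be the sum of the first $m\ge0$ terms of (1). It is the value at time $k$ of the recursion restarted from $0$ at time $k-m$. Put $\eta_{k,m}=u_k\varphi(X_{k,m})$, which is a function of $\varepsilon_{k-m},\dots,\varepsilon_k$. The error $d_m=\|\eta_k-\eta_{k,m}\|$ does not depend on $k$. We claim that

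$$d_m\le C\theta^m\ \text{ for some }\theta<1,\qquad\text{and hence}\qquad K:=\sum_{m\ge0}d_m<\infty.\tag{2}$$

Write $X=X_k$, $Y=X_{k,m}$, $X'=X_{k-m}$ and $\Pi=c_{k-1}\cdots c_{k-m}$. Then

$$X=Y+\Pi X',$$

where $X'$ is independent of $(Y,\Pi)$. Also $d_m=\|u_0\|\,\|\varphi(X)-\varphi(Y)\|$.

*Model (P).* Put $q=\|c_0^r\|$. Since $X_0$ is not a.s. zero, neither is $g_0$. Therefore

$$q\,\|X_0^r\|=\|(c_0X_0)^r\|<\|(c_0X_0+g_0)^r\|=\|X_0^r\|,$$

so $q<1$. For $0<\lambda\le1$ we have

$$0\le X^r-Y^r\le(r+1)\lambda X^r+(\Pi X'/\lambda)^r.\tag{3}$$

Indeed, if $\Pi X'>\lambda X$, the last term alone exceeds $X^r$. Otherwise $Y\ge(1-\lambda)X$, and $(1-\lambda)^r\ge(1-\lambda)^{r+1}\ge1-(r+1)\lambda$.

Choose $\theta\in(0,1)$ with $\theta^{r+1}\ge q$, and take $\lambda=\theta^m$. Since $\|(\Pi X')^r\|=q^m\|X_0^r\|$, (3) gives $\|X^r-Y^r\|\le(r+2)\theta^m\|X_0^r\|$.

*Model (E).* Since $|X-Y|\le\kappa^m|X'|$,

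$$e^{rY}e^{-r|X'|}\le e^{rX},\qquad |e^{rX}-e^{rY}|\le e^{rY}\big(e^{r\kappa^m|X'|}-1\big).\tag{4}$$

In both products the factors are independent. The first inequality gives $\|e^{rY}\|\le M:=\|e^{rX_0}\|/\|e^{-r|X_0|}\|$, so every $d_m$ is finite.

Put $s=\mu(1-\kappa)/2$. Jensen's inequality with weights $(1-\kappa)\kappa^{i-1}$, applied to $|X_0|\le\sum_{i\ge1}\kappa^{i-1}|g_{-i}|$, gives $\mathbb Ee^{2s|X_0|}\le\mathbb Ee^{\mu|g_0|}<\infty$. Once $r\kappa^m\le s$, the second inequality in (4) and convexity give

$$\|e^{rX}-e^{rY}\|\le M\,\frac{r\kappa^m}{s}\,\big\|e^{s|X_0|}-1\big\|.$$

This proves (2).

### Step 2. Doubling the time between restarts

By stationarity we may number the summands from $0$, so that $S_n(t)=n^{-1/2}\sum_{0\le k<\lfloor nt\rfloor}\xi_k$. For an integer $L\ge1$, restart the recursion at every multiple of $L$:

$$\xi_k^L=\eta_{k,\,k\bmod L}-\mathbb E\eta_{k,\,k\bmod L},\qquad S_n^L(t)=n^{-1/2}\sum_{0\le k<\lfloor nt\rfloor}\xi_k^L .$$

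The successive blocks of length $L$ of $(\xi_k^L)_{k\ge0}$ are i.i.d., because each is the same function of its own $L$ innovations. Centering does not increase the $L^2$ norm, so $\|\xi_k-\xi_k^L\|\le d_{k\bmod L}$. We claim that, for all $n$ and $L$,

$$\boxed{\ \|S_n^{2L}-S_n^L\|_*\le 3K/\sqrt L\ }\tag{5}$$

The differences $\zeta_k=\xi_k^{2L}-\xi_k^L$ are centered and form i.i.d. blocks of length $2L$. They vanish for $0\le k<L$, and $\|\zeta_k\|\le d_k+d_{k-L}$ for $L\le k<2L$. Hence the sum $A_j$ of $|\zeta_k|$ over the $j$th block satisfies $\|A_j\|\le K$. If $n\le L$, the left side of (5) is zero. Otherwise $[0,n)$ is covered by $N=\lceil n/(2L)\rceil\le n/L$ blocks. Each partial sum of the $\zeta_k$ consists of complete blocks and a remainder of size at most $(A_1^2+\dots+A_N^2)^{1/2}$. The Kolmogorov–Doob inequality now gives

$$\sqrt n\,\|S_n^{2L}-S_n^L\|_*\le2K\sqrt N+K\sqrt N,$$

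which proves (5).

Choose $J$ with $2^JL\ge n$. Then $\|S_n-S_n^{2^JL}\|_*\le n^{-1/2}\sum_{k<n}d_k\le K/\sqrt n$. Add to this the bounds (5) for $L,2L,\dots,2^{J-1}L$. Since $3\sum_{j\ge0}2^{-j/2}<11$, we obtain

$$\|S_n-S_n^L\|_*\le\frac{11K}{\sqrt L}+\frac K{\sqrt n}.\tag{6}$$

### Step 3. Applying Donsker's theorem

Fix $L$ and put $\tau_L=L^{-1/2}\|\xi_0^L+\dots+\xi_{L-1}^L\|$. The sum $\sqrt n\,S_n^L(t)$ consists of $\lfloor nt/L\rfloor$ i.i.d. block sums and one incomplete block. The incomplete block is negligible uniformly in $t$. Indeed, $A=\sum_{0\le k<L}|\xi_k^L|$ lies in $L^2$, so $n\,\mathbb P(A>\alpha\sqrt n)\to0$ for every $\alpha>0$. Donsker's theorem, read at time $t/L$, and additivity of variances give

$$S_n^L\Rightarrow\tau_LW,\qquad\|S_n^L(1)\|\to\tau_L.\tag{7}$$

For $k\ge1$, the variable $\eta_{k,k-1}$ is independent of $\eta_0$, so $|\operatorname{Cov}(\eta_0,\eta_k)|\le\|\xi_0\|\,d_{k-1}$. Thus the series for $\tau^2$ converges absolutely, and

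$$\|S_n(1)\|^2=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\operatorname{Cov}(\eta_0,\eta_k)\to\tau^2.\tag{8}$$

By (6), (7) and (8), $|\tau-\tau_L|\le11K/\sqrt L$.

Finally, let $H$ be a bounded function on $D[0,1]$ that is 1-Lipschitz for the Skorokhod metric, and hence for the uniform metric. By (6) and (7),

$$\limsup_{n\to\infty}|\mathbb EH(S_n)-\mathbb EH(\tau W)|\le\frac{11K}{\sqrt L}\big(1+\|W\|_*\big).$$

Letting $L\to\infty$ proves Theorem A. $\qquad\blacksquare$

**Example.** Dropping the condition $\mu>\nu$ does enlarge the theorem. In model (E), take standard normal innovations, $c\equiv1/2$ and $g(x)=\log x^2$ for $x\neq0$. Then $\mathbb Ee^{\mu|g_0|}<\infty$ only for $\mu<1/2$, so [H, Theorem 5] covers only $\nu<1/2$. But Jensen's inequality gives $\mathbb E\sigma_0^{2\nu}\le\mathbb E|\varepsilon_0|^{4\nu}<\infty$, so Theorem A covers every $\nu>0$.

## 3. Complement: proof of Theorem B

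We use Esseen's smoothing inequality [F, §XVI.3]. There is an absolute constant $C$ such that, for every centered random variable $U$ and every $Q>0$,

$$\sup_x|\mathbb P(U<x)-\Phi(x)|\le C\int_{-Q}^{Q}\frac{|\mathbb Ee^{itU}-e^{-t^2/2}|}{|t|}\,dt+\frac CQ.\tag{9}$$

**Lemma.** *Let $\mathcal F_0,\dots,\mathcal F_N$ be independent σ-fields. For $1\le j\le N$, let $h_j$ be real, centered and $\mathcal F_{j-1}\vee\mathcal F_j$-measurable, with $\|h_j\|_3\le a\le1/10$. Put $H_j=h_1+\dots+h_j$. Then*

$$\mathbb Ee^{iH_N}=\exp\big(-\tfrac12\operatorname{Var}H_N+O(Na^3)\big),$$

*where the error is a complex number and the implied constant is absolute.*

*Proof.* Set $h_0=H_0=0$, $z_j=e^{ih_j}-1$, $v_j=\mathbb E[z_j\mid\mathcal F_j]$ and $p_j=\mathbb Ee^{iH_j}$. Then $\|v_j\|\le\|z_j\|\le a$ and $|\mathbb Ez_j|\le a^2/2$. We show by induction that $p_j\ne0$ and

$$\mathbb E[e^{iH_j}\mid\mathcal F_j]=p_j(1+w_j),\qquad\text{where }\ \|w_j-v_j\|\le6a^2.\tag{10}$$

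Note that (10) implies $\mathbb Ew_j=0$ and $\|w_j\|\le2a$. It holds for $j=0$, with $w_0=0$.

Assume it for $j-1$. The variable $w_{j-1}$ is centered and independent of $\mathcal F_j$. Conditioning first on $\mathcal F_{j-1}\vee\mathcal F_j$ and then on $\mathcal F_j$ gives

$$\mathbb E[e^{iH_j}\mid\mathcal F_j]=p_{j-1}\,\mathbb E[(1+z_j)(1+w_{j-1})\mid\mathcal F_j]=p_{j-1}(1+v_j+e_j),$$

where $e_j=\mathbb E[z_jw_{j-1}\mid\mathcal F_j]$. By the conditional Cauchy–Schwarz inequality and the same independence, $\|e_j\|\le\|z_j\|\,\|w_{j-1}\|\le2a^2$. Taking expectations, we get

$$\rho_j:=\frac{p_j}{p_{j-1}}=1+\mathbb Ez_j+\mathbb E[z_jw_{j-1}],\qquad|\rho_j-1|\le3a^2.$$

Hence $p_j\neq0$, and $w_j-v_j=\big((1-\rho_j)(1+v_j)+e_j\big)/\rho_j$ has norm at most $6a^2$. This proves (10).

By independence of the σ-fields, $\mathbb E[z_jv_{j-1}]=\mathbb E[z_jz_{j-1}]$. Now use (10), the bounds $|z_j|\le|h_j|$ and $|z_j-ih_j|\le h_j^2/2$, and Hölder's inequality:

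$$\mathbb E[z_jw_{j-1}]=\mathbb E[z_jz_{j-1}]+O(a^3)=-\mathbb E[h_jh_{j-1}]+O(a^3).$$

Taylor's formula also gives $\mathbb Ez_j=-\frac12\mathbb Eh_j^2+O(a^3)$. Therefore

$$\log\rho_j=-\tfrac12\mathbb Eh_j^2-\mathbb E[h_jh_{j-1}]+O(a^3).$$

Summing over $j$ proves the lemma, since $h_j$ and $h_l$ are independent for $|j-l|\ge2$. $\qquad\square$

*Proof of Theorem B.* The limit $B_n^2/n\to\tau^2$ is (8). It suffices to prove the bound for large $n$. By (2), we can choose $m=\lceil C_0\log n\rceil$ so that $d_m\le n^{-2}$. Put

$$\xi_k'=\mathbb E[\xi_k\mid\varepsilon_{k-m},\dots,\varepsilon_k],\qquad T'=\xi_1'+\dots+\xi_n'.$$

The $\xi_k'$ are centered, and $\|\xi_k'\|_3\le\|\xi_0\|_3$. Conditional expectation is the best $L^2$ approximation, so $\|\xi_k-\xi_k'\|\le d_m$. Hence $\|T_n-T'\|\le1/n$ and $\|T'\|\sim\tau\sqrt n$. The variables $U=T_n/B_n$ and $U'=T'/\|T'\|$ satisfy

$$\|U-U'\|\le2\|T_n-T'\|/B_n=O(n^{-3/2}).$$

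Let $\mathcal F_j=\sigma(\varepsilon_k:(j-1)m<k\le jm)$. Split $tU'$ into $N=\lceil n/m\rceil$ sums $h_j$ over the same blocks of indices; the last block may be incomplete. Each $h_j$ is $\mathcal F_{j-1}\vee\mathcal F_j$-measurable, and $\|h_j\|_3\le a:=C_1|t|m/\sqrt n$.

Put $\gamma=m^2/\sqrt n$, so that $Na^3=O(\gamma|t|^3)$. If $b>0$ is a small enough constant and $|t|\le b/\gamma$, then $a\le1/10$ and the error in the lemma has modulus at most $t^2/4$. Since $|e^z-1|\le|z|e^{|z|}$, it follows that

$$|\mathbb Ee^{itU}-e^{-t^2/2}|\le|t|\,\|U-U'\|+C_2\gamma|t|^3e^{-t^2/4}\qquad(|t|\le b/\gamma).$$

With $Q=b/\gamma$, the right side of (9) is $O(n^{-3/2}/\gamma+\gamma)=O\big((\log n)^2/\sqrt n\big)$. $\qquad\blacksquare$
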